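\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremIntro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
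\newcommand{\cL}{\mathcal L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sF}{\mathsf F}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\csm}{c_{\mathrm{SM}}}

\begin{document}

\title[Positivity of motivic Chern classes]{Positivity of motivic Chern classes of Schubert cells in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the positivity of Chern--Schwartz--MacPherson classes of Schubert cells in Grassmannians to K-theory. After a twist by a fixed line bundle, the motivic Chern class of a Schubert cell expands in Schur polynomials of the K-theoretic Chern roots, and each coefficient is a power of $1+y$ times a polynomial in $-y$ with non-negative coefficients. These polynomials are reversed $h$-vectors of Cohen--Macaulay modules on the space of triangular matrices. They specialize to the numbers of Aluffi--Mihalcea and Huh at $y=-1$ and to those of Lenart at $y=0$.
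\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Schubert cell $X_\lambda^\circ$ in the Grassmannian $\Gr(k,n)$ has a \textit{Chern--Schwartz--MacPherson class}, which we can expand in the classes of Schubert varieties:
\begin{equation}\label{eq:CSM}
\csm(X_\lambda^\circ)=\sum_{\mu\subset\lambda}\gamma_{\lambda,\mu}\,[X_\mu].
\end{equation}
Aluffi and Mihalcea conjectured in~\cite{AM09} that all $\gamma_{\lambda,\mu}$ are non-negative. Huh proved this in~\cite{Huh16}, and Aluffi, Mihalcea, Sch\"urmann and Su extended the result to all flag varieties in~\cite{AMSS23}.

The K-theoretic counterpart of \eqref{eq:CSM} is the \textit{motivic Chern class} $\MC_y(X_\lambda^\circ)\in K(\Gr(k,n))[y]$ of Brasselet, Sch\"urmann and Yokura~\cite{BSY10}. Up to normalization, it is a K-theoretic stable envelope of the cotangent bundle, see~\cite{FRW21} and~\cite{AMSS24}. It gives back the Chern--Schwartz--MacPherson class as its leading term at $y=-1$. This raises the problem whether Huh's theorem is the specialization of a coefficientwise positivity of motivic Chern classes.

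The usual basis of structure sheaves of Schubert varieties does not exhibit such a positivity in the powers of $-y$. Already for the open cell in the projective plane, we have
\[
\MC_y(\C^2)=(1+y)^2[\OO_{\PP^2}]-(1+y)(1+3y)[\OO_{\PP^1}]+(2y+3y^2)[\OO_{\mathrm{pt}}],
\]
and the positive numbers $\gamma_{(2),(1)}=2$ and $\gamma_{(2),\emptyset}=1$ emerge at $y=-1$ only after cancellation. For the same reason, the sign pattern in this basis which was conjectured in~\cite{AMSS24} gives no sign at $y=-1$.

In this article, we solve the problem for all Grassmannians by passing to a different basis. Let $L_1,\ldots,L_k$ be the K-theoretic Chern roots of the tautological subbundle and set $z_a=1-L_a$. The structure sheaves of Schubert varieties are the Grothendieck polynomials in $z$. We use instead the \textit{Schur polynomials} in $z$. Let $\mu^\vee$ denote the complement of $\mu$ in the $k\times(n-k)$ rectangle. Our main result is the following (see Theorem~\ref{thm:CM} and Corollary~\ref{cor:Main}):

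\begin{theoremIntro}[Positivity]
For every Schubert cell $X_\lambda^\circ\subset\Gr(k,n)$, we have
\begin{equation}\label{eq:Main}
\MC_y(X_\lambda^\circ)=[\OO(-k)]\cdot\sum_{\mu\subset\lambda}(1+y)^{|\mu|}\,\Gamma_{\lambda,\mu}(-y)\,s_{\mu^\vee}(z_1,\ldots,z_k),
\end{equation}
where $\Gamma_{\lambda,\mu}(q)$ is a polynomial with non-negative integer coefficients and $\Gamma_{\lambda,\mu}(1)=\gamma_{\lambda,\mu}$. More precisely, $q^{|\lambda|-|\mu|}\Gamma_{\lambda,\mu}(q^{-1})$ is the $h$-polynomial of a graded module on the space of upper triangular $n\times n$ matrices which is zero or Cohen--Macaulay of codimension $|\mu|$.
\end{theoremIntro}

The theorem joins two known results. At $q=1$, it is the non-negativity of the numbers in~\eqref{eq:CSM}. At $q=0$, the motivic Chern classes are the ideal sheaves of the boundaries of Schubert varieties, see~\cite{AMSS24}. Hence, $\Gamma_{\lambda,\mu}(0)$ is the coefficient of the Grothendieck polynomial $G_\lambda$ in the Schur polynomial $s_\mu$, which is non-negative by a theorem of Lenart~\cite{Len00}. To our knowledge, the positivity of the other coefficients is new.

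For the proof, we work on the scheme of pairs $(\xi,V)$, where $\xi$ is an upper triangular matrix and $V$ is a $\xi$-invariant subspace. Incidence varieties of this kind underlie Huh's proof and Brion's vanishing theorems~\cite{Bri09}, and their components give the kernels of the braid group action of Bezrukavnikov and Riche~\cite{BR12}. We lift the motivic Chern classes to complexes $\Delta_I$ on this scheme. The main step is a Chevalley formula for these complexes (Theorem~\ref{thm:Chevalley}): the tensor product of $\Delta_I$ with the dual tautological bundle is built from complexes of the same kind, and each new factor is the cone of a \textit{single} linear form. On the level of classes, formulas of this type are due to Su~\cite{Su16} in cohomology and to Fan, Guo, Su and Xiong~\cite{FGSX24} in K-theory. On the level of complexes, the formula bounds the lengths of free resolutions. We then pair $\Delta_I$ with a version of Sam's Schubert complexes~\cite{Sam11}. The result is a free complex of length at most $|\mu|$ with support in codimension at least $|\mu|$, and such a complex resolves a Cohen--Macaulay module.

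Our results concern Grassmannians only. We do not know whether the analogous statement holds for other flag varieties, and we make no claim about the conjecture of~\cite{AMSS24} mentioned above.

\section{Motivic Chern classes of Schubert cells}\label{section:MC}

In this section, we fix notation and express the coefficients in \eqref{eq:Main} as Euler characteristics.

\begin{convention}
All schemes are over $\C$. For a vector bundle $U$, we denote by $\PP(U)$ the bundle of \textit{hyperplanes} in $U$ and by $\Sch_\kappa U$ its Schur functors. We set $\lambda_y(U)=\sum_p y^p[\Lambda^pU]$.
\end{convention}

\subsection{Schubert cells and ribbons}\label{subsection:Cells}

Let $E=\C^n$ with basis $e_1,\ldots,e_n$, and let $\cS$ be the tautological subbundle on $\Gr(k,E)=\Gr(k,n)$. For a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\ldots,n\}$, the \textit{Schubert cell} $X_I^\circ$ is the orbit of $\langle e_i\mid i\in I\rangle$ under the group $B$ of invertible upper triangular matrices. We identify $I$ with the partition $\lambda=(i_k-k,\ldots,i_1-1)$. Then, $X_\lambda^\circ=X_I^\circ$ has dimension $|\lambda|$. Let $\sigma_\mu\in H^{2|\mu|}(\Gr(k,E))$ be the Schur polynomial $s_\mu$ in the Chern roots of $\cS^\ast$. These classes form the basis dual to the classes of the closures $X_\mu$.

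\begin{definition}
A \textit{move} of $I$ is a pair $(j,i)$ with $j<i$, $j\notin I$ and $i\in I$. Its \textit{result} and its \textit{height} are
\[
I^{j,i}\coloneqq(I\setminus\{i\})\cup\{j\},\qquad \htt_I(j,i)\coloneqq|\{l\in I\mid j<l<i\}|.
\]
\end{definition}

In terms of Young diagrams, a move removes a ribbon with $i-j$ boxes and $\htt_I(j,i)+1$ rows.

\begin{notation}
We will often argue by induction on $n$. We set $\bar E=E/\C e_1$, with basis indexed by $2,\ldots,n$, and $\bar I=I\setminus\{1\}$. Objects attached to $\bar E$ carry a bar. If $U\subset E$ contains $e_1$, we write $\bar U=U/\C e_1$. The intersection $U\cap\langle e_2,\ldots,e_n\rangle$ gives a splitting $U\cong\C e_1\oplus\bar U$.
\end{notation}

\subsection{Schur bases of K-theory}

Write formally $[\cS]=L_1+\dots+L_k$ and set
\[
z_a=1-L_a,\qquad w_a=L_a^{-1}-1,\qquad\textup{for $a=1,\ldots,k$.}
\]
Symmetric polynomials in $z$ or in $w$ are elements of $K(\Gr(k,E))$. Dualization of vector bundles maps $s_\mu(w)$ to $(-1)^{|\mu|}s_\mu(z)$. The following lemma identifies K-theory with cohomology, in the spirit of the exceptional isomorphism of~\cite{BEST23}.

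\begin{lemma}\label{lemma:Bases}
The following holds:
\begin{enumerate}[label=(\roman*)]
\item\label{item:Bases1} The assignments $\sigma_\mu\mapsto s_\mu(z)$ and $\sigma_\mu\mapsto s_\mu(w)$ define ring isomorphisms $H^\ast(\Gr(k,E),\Z)\rightarrow K(\Gr(k,E))$. The Chern characters of $s_\mu(z)$ and $s_\mu(w)$ equal $\sigma_\mu$ up to terms of higher degree.
\item\label{item:Bases2} For $\mu,\nu$ in the $k\times(n-k)$ rectangle, we have
\[
\chi\big(s_\mu(z)\,s_{\nu^\vee}(z)\,[\OO(-k)]\big)=\delta_{\mu,\nu}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_{k+1},\ldots,L_n$ be the roots of $E/\cS$. Since $\prod_{a=1}^n(u-L_a)=(u-1)^n$, the elementary symmetric polynomials of positive degree in $1-L_1,\ldots,1-L_n$ vanish. The same holds for $L_1^{-1}-1,\ldots,L_n^{-1}-1$. These are the relations of the cohomology ring, so both maps are ring homomorphisms. The statement on Chern characters is clear. It shows that both maps induce isomorphisms onto the associated graded ring of the codimension filtration, which gives~\ref{item:Bases1}.

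For~\ref{item:Bases2}, let $\tau_1,\ldots,\tau_n$ be the characters of the diagonal torus and $\zeta_a=1-\tau_a$. We linearize $\OO(-k)$ as $\det(E/\cS)^{-k}$. For a symmetric polynomial $f$, localization computes the equivariant Euler characteristic of $f(z)[\OO(-k)]$ as
\[
\sum_{|I|=k}\frac{f(\zeta_a\mid a\in I)\prod_{b\notin I}\tau_b^{-k}}{\prod_{a\in I,\,b\notin I}(1-\tau_a/\tau_b)}
=\sum_{|I|=k}\frac{f(\zeta_a\mid a\in I)}{\prod_{a\in I,\,b\notin I}(\zeta_a-\zeta_b)}.
\]
The right hand side is the localization formula for the integral of $f$ in cohomology. So~\ref{item:Bases2} follows from the duality of Schubert classes.
\end{proof}

\subsection{A resolution of Schubert varieties}\label{subsection:Resolution}

We define by induction on $n$ a smooth projective variety $Y_I$ with a simple normal crossing divisor $D_I$ and a morphism $\rho\colon Y_I\rightarrow\Gr(k,E)$. For $n=0$, the variety is a point. In general, let $U\subset E\otimes\OO$ be the preimage of $\bar\rho^\ast\bar\cS$ on $Y_{\bar I}$.
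\begin{itemize}
\item If $1\in I$ then $Y_I=Y_{\bar I}$, $D_I=D_{\bar I}$ and $\rho$ is given by $U$.
\item If $1\notin I$ then $Y_I=\PP(U)$ and $\rho$ is given by the universal hyperplane $V\subset U$. The divisor $D_I$ is the union of $\{e_1\in V\}$ and the preimage of $D_{\bar I}$.
\end{itemize}
By induction, $\rho$ maps $Y_I\setminus D_I$ isomorphically onto $X_I^\circ$. In the second case, the bundle of relative $1$-forms with logarithmic poles along $\{e_1\in V\}$ is $\bar U\otimes(U/V)^\ast$. Thus, the class
\[
\Phi_I(q)\coloneqq\rho_\ast\,\lambda_{-q}\big(\Omega^1_{Y_I}(\log D_I)\big)\in K(\Gr(k,E))[q]
\]
satisfies the following recursion:

\begin{lemma}\label{lemma:Recursion}
If $1\in I$ then $\Phi_I$ is the pushforward of $\Phi_{\bar I}$ along $\bar U\mapsto U$. If $1\notin I$ then $\Phi_I$ is obtained by pulling back $\Phi_{\bar I}$ to the bundle $\PP(U)$ over $\Gr(k,\bar E)$, multiplying with $\lambda_{-q}(\bar U\otimes(U/V)^\ast)$ and pushing forward along $(V\subset U)\mapsto V$.\qed
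\end{lemma}

\subsection{The coefficients as Euler characteristics}

By~\cite[Section~2]{BSY10} and~\cite{Alu99}, we have
\begin{equation}\label{eq:LogFormulas}
\begin{split}
\MC_y(X_I^\circ)&=\rho_\ast\big([\OO(-D_I)]\cdot\lambda_y(\Omega^1_{Y_I}(\log D_I))\big),\\
\csm(X_I^\circ)&=\rho_\ast\big(c(T_{Y_I}(-\log D_I))\cap[Y_I]\big).
\end{split}
\end{equation}
For a partition $\mu$ in the $k\times(n-k)$ rectangle, we define
\begin{equation}\label{eq:DefinitionH}
h_{\lambda,\mu}(q)\coloneqq\frac{\chi\big(\Phi_I(q)\,s_\mu(w)\big)}{(1-q)^{|\mu|}},\qquad
\Gamma_{\lambda,\mu}(q)\coloneqq q^{|\lambda|-|\mu|}\,h_{\lambda,\mu}(q^{-1}).
\end{equation}

\begin{prop}\label{prop:Expansion}
Both $h_{\lambda,\mu}$ and $\Gamma_{\lambda,\mu}$ are polynomials with value $\gamma_{\lambda,\mu}$ at $q=1$. Moreover, \eqref{eq:Main} holds with the sum taken over all $\mu$ in the rectangle.
\end{prop}

\begin{proof}
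Let $m=|\lambda|$, $\ell=|\mu|$ and $q=e^{-\varepsilon}$, and let $\alpha_1,\ldots,\alpha_m$ be the Chern roots of $T_{Y_I}(-\log D_I)$. By Hirzebruch--Riemann--Roch,
\[
\chi\big(\Phi_I(q)\,s_\mu(w)\big)=\int_{Y_I}\prod_{i=1}^m(1-e^{-\varepsilon-\alpha_i})\cdot\rho^\ast\operatorname{ch}(s_\mu(w))\cdot\operatorname{td}(Y_I).
\]
If we give $\varepsilon$ degree one, the integrand starts in degree $m+\ell$ with $\prod_i(\varepsilon+\alpha_i)\cdot\rho^\ast\sigma_\mu$. By \eqref{eq:LogFormulas}, the integral is therefore $\gamma_{\lambda,\mu}\varepsilon^\ell+O(\varepsilon^{\ell+1})$. Hence, $h_{\lambda,\mu}$ is a polynomial and $h_{\lambda,\mu}(1)=\gamma_{\lambda,\mu}$.

The Serre dual of $\Omega^p(\log D_I)(-D_I)$ is $\Omega^{m-p}(\log D_I)$. This gives
\begin{align*}
\chi\big(\MC_{-q}(X_I^\circ)\,s_\mu(z)\big)&=(-1)^\ell q^m\,\chi\big(\Phi_I(q^{-1})\,s_\mu(w)\big)\\
&=(1-q)^\ell\,\Gamma_{\lambda,\mu}(q).
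\end{align*}
The left hand side is a polynomial in $q$, so the Laurent polynomial $\Gamma_{\lambda,\mu}$ is a polynomial. The expansion now follows from Lemma~\ref{lemma:Bases}.
\end{proof}

\section{Invariant subspaces of triangular matrices}\label{section:Standard}

In this section, we lift the classes $\Phi_I$ to complexes of coherent sheaves.

\subsection{Schemes of invariant flags}

Let $\fb$ be the space of upper triangular endomorphisms $\xi$ of $E$. We denote their diagonal entries by $t_1,\ldots,t_n$ and set
\[
R=\C[\fb],\qquad N=\dim\fb.
\]
For $d_1<\dots<d_r$, let $Z_{d_1,\ldots,d_r}$ be the scheme of all $(\xi,V_1\subset\dots\subset V_r)$ with $\xi\in\fb$, $\dim V_i=d_i$ and $\xi V_i\subset V_i$. All the dimension estimates below come from the following observation.

\begin{lemma}\label{lemma:Dimension}
The scheme $Z_{d_1,\ldots,d_r}$ is Cohen--Macaulay of pure dimension $N$.
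\end{lemma}

\begin{proof}
Let $\mathcal F$ be the corresponding partial flag variety. Our scheme is the zero scheme of a section of $T\mathcal F$ on $\fb\times\mathcal F$. Its fiber over a point of a $B$-orbit $O\subset\mathcal F$ is the Lie algebra of the stabilizer, which has dimension $N-\dim O$. As there are finitely many orbits, the scheme has the expected dimension $N$.
\end{proof}

The group $\C^\ast$ scales $\xi$. We grade $R$ such that linear forms have degree one. We also use an affine line $\A^1$ whose coordinate $x$ has degree one. Let
\[
g_i\colon Z_d\xrightarrow{\phantom{xxx}}Z_d\times\A^1
\]
be the graph of $t_i$. For a scheme $Z$ with $\C^\ast$-action, $\mathrm D(Z)$ denotes the bounded derived category of equivariant coherent sheaves. We write $\cG\langle1\rangle$ for the grading shift such that a linear form gives a morphism $\cG\langle1\rangle\rightarrow\cG$, and we set $[\cG\langle1\rangle]=q[\cG]$.

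\begin{convention}
Pullbacks, pushforwards and tensor products of complexes are derived. We say that $\cG$ is \textit{built from} a list of objects if there are morphisms $0=\cG_0\rightarrow\dots\rightarrow\cG_r=\cG$ whose cones are, in some order, the objects of the list. This property is transitive and preserved by exact functors.
\end{convention}

We freely use the projection formula and Tor-independent base change, see \cite[Proposition~3.9.4 and Theorem~3.10.3]{Lip09}. Tor-independence will always hold for the same reason. One of the two morphisms is the inclusion of the zero scheme of a regular section, followed by a smooth morphism. After base change, this section lives on a Cohen--Macaulay scheme and still vanishes in the expected dimension. So it stays regular.

\subsection{Three functors}\label{subsection:Functors}

Let $0\le d\le n-1$. The scheme
\[
Z_d'\coloneqq\fb\times_{\bar\fb}\bar Z_d=\{(\xi,U)\in Z_{d+1}\mid e_1\in U\}
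\]
is the product of $\bar Z_d$ with an affine space on which $t_1$ is a coordinate. We define
\[
\sP\colon\mathrm D(\bar Z_d)\xrightarrow{\phantom{xxx}}\mathrm D(Z_{d+1})
\]
as the pullback to $Z_d'$ followed by the pushforward to $Z_{d+1}$.

Next, consider the bundle $\PP(U)$ over $Z_d'$ with universal hyperplane $V$ and quotient line bundle $L=U/V$. Since $\xi-t_1$ annihilates $e_1$, it induces a homomorphism $\bar U\rightarrow L$. Its zero scheme is
\[
H_d\coloneqq\{(\xi,V\subset U)\mid e_1\in U,\ (\xi-t_1)U\subset V\}\subset Z_{d,d+1}.
\]
It is cut out by $d$ equations in a Cohen--Macaulay scheme of dimension $N+d$. By Lemma~\ref{lemma:Dimension}, the section is regular, and $H_d$ is Cohen--Macaulay of pure dimension $N$. We define
\[
\sH\colon\mathrm D(\bar Z_d)\xrightarrow{\phantom{xxx}}\mathrm D(Z_d)
\]
as the pullback to $H_d$ followed by the pushforward along $(\xi,V\subset U)\mapsto(\xi,V)$.

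Finally, let $1\le d\le n$. For $(\xi,K\subset V)\in Z_{d-1,d}$, let $x$ be the eigenvalue of $\xi$ on $V/K$. This identifies $Z_{d-1,d}$ with the zero scheme of
\begin{equation}\label{eq:SectionF}
\xi-x\colon V\xrightarrow{\phantom{xxx}}V/K
\end{equation}
in $\PP(V)\times\A^1$ over $Z_d$. This section is again regular. We define
\[
\sF\colon\mathrm D(Z_d)\xrightarrow{\phantom{xxx}}\mathrm D(Z_{d-1}\times\A^1)
\]
as the pullback to $Z_{d-1,d}$ followed by the pushforward along $(\xi,K\subset V)\mapsto(\xi,K,x)$. For $d=0$, we set $\sF=0$. The functor $\sF$ is an analogue of the lowering functor of Cautis, Kamnitzer and Licata~\cite{CKL13}.

We use the same symbols $\sP$ and $\sH$ after taking products with $\A^1$. Both functors commute with multiplication by $t_i$ and with $g_{i\ast}$, for $i\geq2$.

\subsection{Standard complexes}

\begin{definition}
For $I\subset\{1,\ldots,n\}$ with $|I|=k$, the \textit{standard complex} $\Delta_I\in\mathrm D(Z_k)$ is the structure sheaf of the point if $n=0$, and otherwise
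\[
\Delta_I\coloneqq\begin{cases}
\sP\Delta_{\bar I}&\textup{if $1\in I$,}\\
\sH\Delta_{\bar I}&\textup{if $1\notin I$.}
\end{cases}
\]
\end{definition}

\begin{prop}\label{prop:Standard}
The following holds:
\begin{enumerate}[label=(\roman*)]
\item\label{item:Standard1} We have $R\Gamma(Z_k,\Delta_I)\cong R$.
\item\label{item:Standard2} The class of $\Delta_I$ in $K^{\C^\ast}(\fb\times\Gr(k,E))=K(\Gr(k,E))[q^{\pm1}]$ is $\Phi_I(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
The Koszul resolution of $\OO_{H_d}$ on $\PP(U)$ has the terms $\Lambda^p\bar U\otimes L^{-p}\langle p\rangle$ with $0\le p\le d$. For $p\geq1$, these have no cohomology on the fibers $\PP^d$. Thus, $R\Gamma(\sH\cG)$ and $R\Gamma(\sP\cG)$ are both isomorphic to $R\otimes_{\bar R}R\Gamma(\cG)$, which gives~\ref{item:Standard1}. The same resolution shows that the classes $[\Delta_I]$ satisfy the recursion of Lemma~\ref{lemma:Recursion}.
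\end{proof}

\section{The Chevalley filtration}\label{section:Chevalley}

In this section, we determine the tensor product of a standard complex with the dual tautological bundle.

\subsection{Statement and consequences}

\begin{theorem}[Chevalley filtration]\label{thm:Chevalley}
The complex $\cS^\ast\otimes\Delta_I$ is built from $k$ copies of $\Delta_I$ and the complexes
\[
\Cone\Big(\Delta_{I^{j,i}}\langle1\rangle\xrightarrow{\ t_i-t_j\ }\Delta_{I^{j,i}}\Big)\langle\htt_I(j,i)\rangle,
\]
where $(j,i)$ runs over the moves of $I$.
\end{theorem}

The proof is given in Subsection~\ref{subsection:ProofChevalley}. We first draw the consequence that we need. We say that a bounded complex $M$ of finitely generated graded $R$-modules has \textit{amplitude in $[a,b]$} if $\operatorname{Tor}_i^R(M,\C)=0$ for $i\notin[a,b]$. Equivalently, the minimal free complex representing $M$ lives in homological degrees $a,\ldots,b$. This condition passes to direct summands and to complexes built from complexes that satisfy it.

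\begin{cor}[Length bound]\label{cor:Amplitude}
For every partition $\kappa$, the complex $R\Gamma(Z_k,\Sch_\kappa\cS^\ast\otimes\Delta_I)$ has amplitude in $[0,|\kappa|]$.
\end{cor}

\begin{proof}
Let $m=|\kappa|$. Applying Theorem~\ref{thm:Chevalley} $m$ times, we see that $(\cS^\ast)^{\otimes m}\otimes\Delta_I$ is built from grading shifts of complexes $\Delta_J\otimes_R\mathrm K$, where $\mathrm K$ is the Koszul complex of at most $m$ linear forms. By Proposition~\ref{prop:Standard}.\ref{item:Standard1}, we have $R\Gamma(\Delta_J\otimes_R\mathrm K)\cong\mathrm K$, which has amplitude in $[0,m]$. It remains to note that $\Sch_\kappa\cS^\ast$ is a direct summand of $(\cS^\ast)^{\otimes m}$.
\end{proof}

\subsection{Relations between the functors}

Throughout this subsection, let $\cG\in\mathrm D(\bar Z_d)$. On $\PP(U)$, we denote by $\varphi$ the section of $L$ given by the image of $e_1$.

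\begin{lemma}\label{lemma:FP}
There is a distinguished triangle
\[
\sP\sF\cG\langle1\rangle\xrightarrow{\phantom{xxx}}\sF\sP\cG\xrightarrow{\phantom{xxx}}g_{1\ast}\sH\cG.
\]
\end{lemma}

\begin{proof}
Let $C$ be the zero scheme of $\xi-x\colon U\rightarrow L$ in $\PP(U)\times\A^1$ over $Z_d'$. It embeds into $Z_{d,d+1}$, so the section is regular. By base change, $\sF\sP$ is given by pullback to $C$ and pushforward.

With respect to the splitting $U\cong\C e_1\oplus\bar U$, the section has the components $(t_1-x)\varphi$ and $\psi\colon\bar U\rightarrow L$. Multiplication by $t_1-x$ gives an exact sequence
\begin{equation}\label{eq:Factorization}
0\rightarrow\OO_{\{\varphi=0\}}\langle1\rangle\rightarrow\OO_{\{(t_1-x)\varphi=0\}}\rightarrow\OO_{\{x=t_1\}}\rightarrow0.
\end{equation}
On $\{x=t_1\}$, the section $\psi$ cuts out $H_d$. On $\{\varphi=0\}$, we have $e_1\in V$, and $\psi$ is the section \eqref{eq:SectionF} for $\bar V\subset\bar U$. So it cuts out
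\[
C_0\coloneqq\fb\times_{\bar\fb}\bar Z_{d-1,d},
\]
which is the correspondence that defines $\sP\sF$. In particular, $\psi$ is regular on all three divisors in \eqref{eq:Factorization}. Tensoring with its Koszul complex therefore gives an exact sequence
\[
0\rightarrow\OO_{C_0}\langle1\rangle\rightarrow\OO_C\rightarrow\OO_{H_d}\rightarrow0
\]
of sheaves on $C$. We tensor it with the pullback of $\cG$ to $C$ and push forward to $Z_d\times\A^1$.
\end{proof}

\begin{lemma}\label{lemma:FH}
We have $\sF\sH\cG\cong\sH\sF\cG$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. Consider tuples $(\xi,x,K\subset V\subset U)$, where the subspaces have dimensions $d-1,d,d+1$, and define closed subschemes by
\begin{align*}
\mathcal A&\coloneqq\{e_1\in U,\ (\xi-t_1)U\subset V,\ (\xi-x)V\subset K\},\\
\mathcal B&\coloneqq\{e_1\in V,\ (\xi-x)U\subset V,\ (\xi-t_1)V\subset K\}.
\end{align*}
These are the fiber products of the correspondences which occur in $\sF\sH$ and $\sH\sF$, respectively. Both embed into $Z_{d-1,d,d+1}$, so both have the expected dimension $N$. By base change, the two functors are given by pullback to $\mathcal A$, respectively $\mathcal B$, and pushforward.

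Let $\pi$ be the map that forgets $V$. It sends $\mathcal A$ and $\mathcal B$ to
\[
\mathcal W\coloneqq\{(\xi,K\subset U)\in Z_{d-1,d+1}\mid e_1\in U\}\times\A^1,
\]
and the maps to $\bar Z_d$ and to $Z_{d-1}\times\A^1$ factor through $\mathcal W$. By the projection formula, it suffices to prove
\begin{equation}\label{eq:Flop}
R\pi_\ast\OO_{\mathcal A}\cong R\pi_\ast\OO_{\mathcal B}\quad\textup{on $\mathcal W$.}
\end{equation}

For this, we enlarge $\fb$ to $\fp=\{\xi\in\operatorname{End}(E)\mid\xi e_1\in\C e_1\}$, with $t_1$ the eigenvalue on $e_1$. Let $\mathcal A_\fp$ and $\mathcal B_\fp$ be defined by the same conditions with $\xi\in\fp$. We claim that both are irreducible, normal and Cohen--Macaulay.

Fix a flag with $e_1\in V$, a basis $e_1,v_2,\ldots,v_d$ of $V$ and a vector $u\in U\setminus V$. A point of $\mathcal B_\fp$ over this flag is a free choice of $t_1$, of $x$, of the vectors $(\xi-t_1)v_i\in K$ and $(\xi-x)u\in V$, and of the restriction of $\xi$ to a complement of $U$. Thus, $\mathcal B_\fp$ is a vector bundle over a smooth irreducible variety.

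For $\mathcal A_\fp$, we let the vector $e_1$ vary. Let $\mathcal I$ be the scheme of all $(e,t,\xi,x,K\subset V\subset U)$ with $e\in U\setminus\{0\}$ and $\xi\in\operatorname{End}(E)$ such that
\[
(\xi-t)e=0,\quad(\xi-t)U\subset V,\quad(\xi-x)V\subset K.
\]
By $\operatorname{GL}(E)$-equivariance, $\mathcal I$ is a Zariski locally trivial bundle over $E\setminus\{0\}$ with fiber $\mathcal A_\fp$. It is also a Zariski locally trivial bundle over the flag variety, and it suffices to prove the claim for the fiber of this second bundle. Up to an affine space, this fiber consists of the pairs $(A,e)$, where $A=(\xi-t)|_U\colon U\rightarrow V$ is any linear map with $AK\subset K$, and $e\in U\setminus\{0\}$ satisfies $Ae=0$. In adapted bases, the first $d-1$ rows of $A$ are arbitrary and the last row is $(0,\ldots,0,a,a')$. As $e\neq0$, the first $d-1$ equations define a vector bundle. The last equation reads $a\epsilon+a'\epsilon'=0$, where $\epsilon,\epsilon'$ are the last two coordinates of $e$. A quadric of rank four is irreducible, normal and Cohen--Macaulay, so the claim follows.

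Suppose that $\xi\in\fp$ has distinct eigenvalues. Then, the fibers of $\mathcal A_\fp$ and $\mathcal B_\fp$ over $\xi$ are finite and non-empty. Under $\pi$, both map bijectively to the set of triples $(x,K,U)$ such that $K\subset U$ are invariant, $e_1\in U$ and $\xi$ has the eigenvalues $t_1,x$ on $U/K$. Hence, $\mathcal A_\fp$ and $\mathcal B_\fp$ have dimension $\dim\fp$, and $\pi$ maps them properly and birationally onto the same variety. By normality, both underived direct images of the structure sheaves equal the structure sheaf $\mathcal N$ of the normalization of this variety. The higher direct images vanish, because $\mathcal A_\fp$ and $\mathcal B_\fp$ are closed subschemes of the $\PP^1$-bundle $\PP(U/K)$.

Finally, we restrict to $\fb$. Since $\mathcal A$ and $\mathcal B$ have dimension $N$, the linear forms which define $\fb$ in $\fp$ form regular sequences on $\mathcal A_\fp$ and $\mathcal B_\fp$. So on the ambient space, both sides of \eqref{eq:Flop} are isomorphic to $\mathcal N\otimes^L_{\C[\fp]}R$. This complex lives in cohomological degrees $\le0$, whereas the direct image of a sheaf lives in degrees $\geq0$. Thus, both sides of \eqref{eq:Flop} are sheaves. They are equivariantly isomorphic on the ambient space and hence on its closed subscheme $\mathcal W$.
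\end{proof}

\begin{lemma}\label{lemma:Tensor}
The following holds:
\begin{enumerate}[label=(\roman*)]
\item\label{item:Tensor1} We have $\cS^\ast\otimes\sP\cG\cong\sP(\bar\cS^\ast\otimes\cG)\oplus\sP\cG$.
\item\label{item:Tensor2} There is a distinguished triangle
\[
\sH(\bar\cS^\ast\otimes\cG)\xrightarrow{\phantom{xxx}}\cS^\ast\otimes\sH\cG\xrightarrow{\phantom{xxx}}
\operatorname{pr}_\ast\Cone\Big(\sP\sF\cG\langle1\rangle\xrightarrow{\ x-t_1\ }\sP\sF\cG\Big),
\]
where $\operatorname{pr}\colon Z_d\times\A^1\rightarrow Z_d$ is the projection.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{item:Tensor1} follows from the splitting of $U$. For~\ref{item:Tensor2}, the exact sequence
\[
0\rightarrow L^\ast\rightarrow\OO\oplus\bar U^\ast\rightarrow V^\ast\rightarrow0
\]
on $H_d$ identifies the cone of $\bar U^\ast\rightarrow V^\ast$ with the cone of $\varphi\colon L^\ast\rightarrow\OO$. In the notation of the proof of Lemma~\ref{lemma:FP}, the zero scheme of $\varphi$ in $H_d$ is $C_1\coloneqq C_0\cap\{x=t_1\}$. As $t_1$ is a free coordinate on $C_0$, the scheme $C_1$ is a Cartier divisor in $C_0$. So it has dimension $N-1$, and it is also a Cartier divisor in the Cohen--Macaulay scheme $H_d$. We obtain an exact sequence
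\[
0\rightarrow\bar U^\ast\rightarrow V^\ast\rightarrow\OO_{C_1}\rightarrow0.
\]
We tensor it with the pullback of $\cG$ and push forward to $Z_d$. The third term has the stated form, because $\OO_{C_1}$ is the cone of $x-t_1$ on $\OO_{C_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Chevalley}}\label{subsection:ProofChevalley}

We first apply the functor $\sF$ to a standard complex.

\begin{lemma}\label{lemma:FStandard}
The complex $\sF\Delta_I$ is built from the complexes
\[
g_{i\ast}\Delta_{I\setminus\{i\}}\langle c_i\rangle,\quad\textit{for $i\in I$,}
\]
where $c_i=|\{l\in I\mid l<i\}|$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $1\notin I$ then $\sF\Delta_I\cong\sH\sF\Delta_{\bar I}$ by Lemma~\ref{lemma:FH}, and we apply $\sH$ to the factors of $\sF\Delta_{\bar I}$. If $1\in I$ then, by Lemma~\ref{lemma:FP}, the complex $\sF\Delta_I$ is built from $g_{1\ast}\Delta_{I\setminus\{1\}}$ and $\sP\sF\Delta_{\bar I}\langle1\rangle$. The first is the factor for $i=1$. By induction, the second is built from the factors for $i>1$.
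\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Chevalley}]
Again, we use induction on $n$, where the case $n=0$ is clear. Suppose that $1\in I$. Then, $I$ and $\bar I$ have the same moves with the same heights, and the statement follows from Lemma~\ref{lemma:Tensor}.\ref{item:Tensor1}.

Now suppose that $1\notin I$ and apply Lemma~\ref{lemma:Tensor}.\ref{item:Tensor2} to $\cG=\Delta_{\bar I}$. By induction, the first term of the triangle is built from $k$ copies of $\Delta_I$ and the factors for the moves $(j,i)$ with $j>1$. By Lemma~\ref{lemma:FStandard}, the complex $\sP\sF\Delta_{\bar I}$ is built from the complexes
\[
g_{i\ast}\Delta_{I^{1,i}}\langle\htt_I(1,i)\rangle,\quad\textup{for $i\in I$.}
\]
On the $i$-th of these, $x-t_1$ acts as $t_i-t_1$. Thus, the third term of the triangle is built from the factors for the moves $(1,i)$.
\end{proof}

\section{Linear complexes on Schubert varieties}\label{section:Linear}

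In this section, we represent $s_\mu(w)$ by a complex which is supported on a Schubert variety. Complexes with the required properties go back to Sam~\cite{Sam11}. For completeness, we construct them directly from the Kempf--Laksov resolution~\cite{KL74}, using the geometric technique of~\cite[Chapter~5]{Wey03}.

\subsection{Statement}

Let $\mu$ be a partition in the $k\times(n-k)$ rectangle with conjugate $\mu'$, and set $m=\mu_1$. Fix a complete flag $F_\bullet$ in $E^\ast$. The Schubert variety
\[
\Omega_\mu\coloneqq\{V\in\Gr(k,E)\mid\dim(V^\perp\cap F_{k+c-\mu'_c})\geq c\textup{ for }c=1,\ldots,m\}
\]
has codimension $|\mu|$ and class $\sigma_\mu$.

\begin{prop}\label{prop:Linear}
There is a bounded complex $\cM_\mu$ of coherent sheaves on $\Gr(k,E)$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{item:Linear1} It is supported on $\Omega_\mu$.
\item\label{item:Linear2} It is built from complexes $\Sch_\kappa\cS^\ast[\,|\mu|-|\kappa|\,]$, where the $\kappa$ are partitions with $|\kappa|\le|\mu|$.
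\item\label{item:Linear3} Its class in $K(\Gr(k,E))$ is $s_\mu(w)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:Linear}}

Let $\mathbf a=(a_1,\ldots,a_m)$ be a sequence of non-negative integers such that $a_c+c$ is weakly increasing and at most $n$. We set
\[
T_{\mathbf a}\coloneqq\{K_1\subset\dots\subset K_m\mid\dim K_c=c,\ K_c\subset F_{a_c+c}\},\qquad
\cL_{\mathbf a}\coloneqq\bigotimes_{c=1}^m(K_c/K_{c-1})^{\otimes a_c}.
\]
The variety $T_{\mathbf a}$ is a tower of projective bundles with fibers $\PP^{a_1},\ldots,\PP^{a_m}$. Its dimension is $|\mathbf a|=a_1+\dots+a_m$.

\begin{lemma}\label{lemma:Ulrich}
Assume $a_1\le\dots\le a_m$. Then, $\cL_{\mathbf a}\otimes(K_m^\ast)^{\otimes r}$ has no higher cohomology for all $r\geq0$, and it has no sections for $r<|\mathbf a|$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $r=0$. If $|\mathbf a|=0$ then $T_{\mathbf a}$ is a point. Otherwise $a_m>0$, and $\cL_{\mathbf a}$ restricts to $\OO(-a_m)$ on the fibers $\PP^{a_m}$ of the last step. So all cohomology vanishes.

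For $r>0$, we filter one factor $K_m^\ast$ by the line bundles $M_c=(K_c/K_{c-1})^\ast$. It suffices to prove both assertions for $\cL_{\mathbf a}\otimes M_c\otimes(K_m^\ast)^{\otimes(r-1)}$. If $a_c=0$ then $M_c$ is trivial and we are done by induction. Otherwise, let $\mathbf a'$ be obtained by lowering $a_c$ by one. The map $K_c/K_{c-1}\rightarrow F_{a_c+c}/F_{a_c+c-1}$ is a section of $M_c$ with zero divisor $T_{\mathbf a'}$. This gives an exact sequence
\[
0\rightarrow\cL_{\mathbf a}\rightarrow\cL_{\mathbf a}\otimes M_c\rightarrow\cL_{\mathbf a'}\rightarrow0.
\]
If $\mathbf a'$ is weakly increasing then the induction hypothesis applies to both outer terms. If not then $c\geq2$ and $a_{c-1}=a_c$. In this case, forgetting $K_{c-1}$ makes $T_{\mathbf a'}$ a $\PP^1$-bundle, and $\cL_{\mathbf a'}$ has degree $-1$ on its fibers. As $K_m$ is pulled back from the base, the last term contributes no cohomology.
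\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Linear}]
Let $\ell=|\mu|$ and $a_c=k-\mu'_c$. Then, $\mathbf a$ is weakly increasing and $T=T_{\mathbf a}$ has dimension $km-\ell$. The zero scheme $\widetilde\Omega\subset T\times\Gr(k,E)$ of $K_m\rightarrow\cS^\ast$ is smooth of codimension $km$. The projection $p$ to $\Gr(k,E)$ maps it birationally onto $\Omega_\mu$. We define
\[
\cM_\mu\coloneqq(\det\cS^\ast)^{\otimes m}\otimes p_\ast\big(\OO_{\widetilde\Omega}\otimes\omega_T\otimes\cL_{\mathbf a}^{-1}\big).
\]
Property~\ref{item:Linear1} is clear.

By the Cauchy formula, the $i$-th term of the Koszul resolution of $\OO_{\widetilde\Omega}$ is
\[
\bigoplus_{|\nu|=i}\Sch_{\nu'}K_m\otimes\Sch_\nu\cS,
\]
where $\nu$ lies in the $k\times m$ rectangle. By Lemma~\ref{lemma:Ulrich} and Serre duality, the cohomology of $\Sch_{\nu'}K_m\otimes\omega_T\otimes\cL_{\mathbf a}^{-1}$ is concentrated in degree $km-\ell$, and it vanishes unless $i\geq km-\ell$. Moreover, we have $\Sch_\nu\cS\otimes(\det\cS^\ast)^{\otimes m}\cong\Sch_\kappa\cS^\ast$ for a partition $\kappa$ with $|\kappa|=km-i$. This bundle thus contributes only if $|\kappa|\le\ell$, and then in homological degree $i-(km-\ell)=\ell-|\kappa|$. This proves~\ref{item:Linear2}.

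By~\ref{item:Linear2}, the class $[\cM_\mu]$ is a symmetric polynomial of degree at most $\ell$ in $w$. Since $\cM_\mu$ is the pushforward of a line bundle along a resolution of $\Omega_\mu$, its Chern character is $\sigma_\mu$ up to terms of higher degree. By Lemma~\ref{lemma:Bases}.\ref{item:Bases1}, these two facts imply~\ref{item:Linear3}.
\end{proof}

\section{Positivity}\label{section:Positivity}

We now combine the length bound with the linear complexes.

\subsection{Cohen--Macaulay modules}

Let $I$ correspond to the partition $\lambda$, and choose the flag $F_\bullet$ to be general. We pull back $\cM_\mu$ to $Z_k$ and set
\[
M_{\lambda,\mu}\coloneqq R\Gamma(Z_k,\cM_\mu\otimes\Delta_I).
\]
As $Z_k$ is proper over $\fb$, this is a bounded complex of finitely generated graded $R$-modules.

\begin{theorem}\label{thm:CM}
The complex $M_{\lambda,\mu}$ is a module in homological degree zero. It is either zero or Cohen--Macaulay of codimension $|\mu|$, and its Hilbert series is
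\[
\frac{h_{\lambda,\mu}(q)}{(1-q)^{N-|\mu|}}.
\]
\end{theorem}

\begin{proof}
Let $\ell=|\mu|$. By Proposition~\ref{prop:Linear}.\ref{item:Linear2}, the complex $M_{\lambda,\mu}$ is built from complexes
\[
R\Gamma(Z_k,\Sch_\kappa\cS^\ast\otimes\Delta_I)[\ell-|\kappa|],\quad\textup{with $|\kappa|\le\ell$.}
\]
By Corollary~\ref{cor:Amplitude}, such a complex has amplitude in $[\ell-|\kappa|,\ell]$. Thus, $M_{\lambda,\mu}$ is represented by a complex of graded free modules
\begin{equation}\label{eq:FreeComplex}
0\rightarrow P_\ell\rightarrow\dots\rightarrow P_1\rightarrow P_0\rightarrow0.
\end{equation}

By Lemma~\ref{lemma:Dimension} and Kleiman's theorem~\cite{Kle74}, the preimage of $\Omega_\mu$ in $Z_k$ has dimension at most $N-\ell$. So by Proposition~\ref{prop:Linear}.\ref{item:Linear1}, the homology of \eqref{eq:FreeComplex} is supported in codimension at least $\ell$ in $\fb$.

Suppose that \eqref{eq:FreeComplex} has homology in positive degrees, and localize at a minimal prime of the support of this homology. We obtain a free complex of length at most $\ell$ over a local ring of depth at least $\ell$, whose homology in positive degrees has finite length. By the acyclicity lemma of Peskine and Szpiro~\cite[Lemme~1.8]{PS73}, this homology vanishes, which is a contradiction. Hence, \eqref{eq:FreeComplex} resolves a module of projective dimension at most $\ell$ and codimension at least $\ell$. By the Auslander--Buchsbaum formula, it is zero or Cohen--Macaulay of codimension $\ell$.

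Finally, by Proposition~\ref{prop:Standard}.\ref{item:Standard2} and Proposition~\ref{prop:Linear}.\ref{item:Linear3}, the class of $M_{\lambda,\mu}$ in $K^{\C^\ast}(\fb)=\Z[q^{\pm1}]$ is
\[
\chi\big(\Phi_I(q)\,s_\mu(w)\big)=(1-q)^\ell\,h_{\lambda,\mu}(q).
\]
Dividing by $(1-q)^N$ gives the Hilbert series.
\end{proof}

\begin{cor}[Positivity]\label{cor:Main}
The polynomials $h_{\lambda,\mu}$ and $\Gamma_{\lambda,\mu}$ have non-negative integer coefficients. They vanish unless $\mu\subset\lambda$.
\end{cor}

\begin{proof}
If $M_{\lambda,\mu}\neq0$ then $N-|\mu|$ general linear forms are a regular sequence on it. By Theorem~\ref{thm:CM}, the quotient has Hilbert series $h_{\lambda,\mu}(q)$. If $\mu\not\subset\lambda$ then the general Schubert variety $\Omega_\mu$ does not meet $X_\lambda=\rho(Y_I)$. So $\rho^\ast\cM_\mu=0$, and hence $h_{\lambda,\mu}=0$.
\end{proof}

Together with Proposition~\ref{prop:Expansion}, this proves the theorem from the introduction. Since motivic Chern classes are additive, the same positivity holds for Schubert varieties and, more generally, for all unions of Schubert cells.

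\subsection{Consequences and examples}

There is a second positive expansion, with $w$ in place of $z$.

\begin{cor}\label{cor:Transpose}
We have
\[
\chi\big(\MC_y(X_\lambda^\circ)\,s_\mu(w)\big)=(1+y)^{|\mu|}\,\Gamma_{\lambda',\mu'}(-y).
\]
\end{cor}

\begin{proof}
The isomorphism $\Gr(k,E)\cong\Gr(n-k,E^\ast)$ maps $X_\lambda^\circ$ to a translate of $X_{\lambda'}^\circ$. The variables $z$ of the second Grassmannian are $1-L_b^{-1}$ with $b>k$. By the relations in the proof of Lemma~\ref{lemma:Bases}, the Schur polynomial $s_{\mu'}$ in these variables equals $s_\mu(w)$. Now apply \eqref{eq:Main} and Lemma~\ref{lemma:Bases}.\ref{item:Bases2}.
\end{proof}

The Chevalley filtration also relates the $h$-vectors to ribbons. Let $f^\mu$ be the number of standard Young tableaux of shape $\mu$.

\begin{cor}\label{cor:Ribbons}
For all $\ell\geq0$, we have
\[
\sum_{|\mu|=\ell}f^\mu\,h_{\lambda,\mu}(q)=\sum q^{\htt_1+\dots+\htt_\ell},
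\]
where the second sum runs over all sequences of $\ell$ successive moves starting from $I$, and $\htt_1,\ldots,\htt_\ell$ are their heights.
\end{cor}

\begin{proof}
Taking classes in Theorem~\ref{thm:Chevalley} gives
\[
s_{(1)}(w)\,\Phi_I=(1-q)\sum_{(j,i)}q^{\htt_I(j,i)}\,\Phi_{I^{j,i}}.
\]
We apply this $\ell$ times and use $s_{(1)}^\ell=\sum_{|\mu|=\ell}f^\mu s_\mu$. By Proposition~\ref{prop:Standard}, we have $\chi(\Phi_J)=1$ for all $J$, which completes the proof.
\end{proof}

\begin{example}
Let $1\le\ell\le r$. For a single row and a single column, Corollary~\ref{cor:Ribbons} gives
\[
h_{(r),(\ell)}(q)=\binom r\ell,\qquad
h_{(1^r),(1^\ell)}(q)=\sum_{j=0}^{r-\ell}\binom{\ell-1+j}{j}q^j.
\]
Both polynomials have the value $\binom r\ell$ at $q=1$. So \eqref{eq:Main} and Corollary~\ref{cor:Transpose} give two different $q$-analogues of $\gamma_{\lambda,\mu}$.
\end{example}

\begin{example}
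For the open cell of $\Gr(2,4)$, that is for $\lambda=(2,2)$, the polynomials are as follows:
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$\mu$ & $h_{\lambda,\mu}(q)$ & $\Gamma_{\lambda,\mu}(q)$ & $\gamma_{\lambda,\mu}$\\
\hline\hline
$(2,2)$ & $1$ & $1$ & $1$\\
\hline
$(2,1)$ & $2+q$ & $1+2q$ & $3$\\
\hline
$(2)$ & $1+2q+q^2$ & $1+2q+q^2$ & $4$\\
\hline
$(1,1)$ & $3+q$ & $q+3q^2$ & $4$\\
\hline
$(1)$ & $2+2q$ & $2q^2+2q^3$ & $4$\\
\hline
$\emptyset$ & $1$ & $q^4$ & $1$\\
\hline
\end{tabular}
\end{center}
The last column lists the coefficients of the Chern--Schwartz--MacPherson class. The constant terms of the $\Gamma_{\lambda,\mu}$ say that $G_{(2,2)}$ occurs once in each of $s_{(2,2)}$, $s_{(2,1)}$ and $s_{(2)}$.
\end{example}

\end{document}
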